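\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}

\title[Optimal Brownian stopping without barriers]{Optimal Brownian stopping between general marginals: non-existence of barrier solutions}
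\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Optimal transport, Skorokhod embedding, randomized stopping, obstacle problem}

\begin{document}

\begin{abstract}
We study the stopping times that optimize $\E|B_0-B_\tau|^\alpha$ for Brownian motion in $\R^d$, $d\ge3$, when the laws $\mu$ of $B_0$ and $\nu$ of $B_\tau$ are prescribed. For radially symmetric marginals, Ghoussoub, Kim and Lim proved that the optimizer is unique and is the hitting time of a barrier, and they left the general case open. We show that the general statement is false, for minimization with any $\alpha>2$ and for maximization with any $1<\alpha<2$. For every compactly supported $\mu$, however smooth, there is a target $\nu$ with disjoint support for which the optimal plan is unique, the optimal stopping time is not, and no barrier is optimal. The same holds for small sources under a general cost, whenever the stochastic twist condition fails non-degenerately and with the appropriate sign.
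\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(B_t)_t$ be Brownian motion in $\R^d$, where $d\ge3$ throughout. For compactly supported probability measures $\mu$ and $\nu$, put
\[
\cT(\mu,\nu)=\{\tau \text{ stopping time}:\ B_0\sim\mu,\ B_\tau\sim\nu,\ \E\tau<\infty\}.
\]
Stopping times may be randomized, that is, they may use a uniform variable independent of $B$. Given a cost $c$, the problem is to
\begin{equation}\label{opt}
\text{minimize / maximize}\quad \E[c(B_0,B_\tau)]\quad\text{over}\quad\tau\in\cT(\mu,\nu).
\end{equation}
The law of $(B_0,B_\tau)$ is the \emph{plan} of $\tau$. We call $\tau$ a \emph{barrier time} if
\[
\tau=\inf\{t>0:(B_0,B_t)\in\mathcal R\}\quad\text{for a Borel set }\mathcal R\subset\R^d\times\R^d .
\]
Barrier times play the part of Monge's maps. The basic question about \eqref{opt} is whether Brenier's theorem has an analogue: for the costs $|x-y|^\alpha$, $\alpha\neq2$, and a sufficiently regular $\mu$, is the optimizer unique and given by a barrier?

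Deciding when $\cT(\mu,\nu)$ is non-empty is the Skorokhod embedding problem, surveyed in \cite{Ob}. Beiglb\"ock, Cox and Huesmann \cite{BCH} treated optimal embeddings by the methods of mass transport, and asked when solutions of Monge type exist. On the line they need not be barrier times. Beiglb\"ock and Juillet \cite{BJ} found an optimal plan for $(x-y)^4$ that splits the points of a continuous $\mu$ into three, which no hitting time can do. In their example each path meets a single point at which stopping and continuing are equally good.

In higher dimensions points are polar, and the known results are positive. Ghoussoub, Kim and Lim \cite{GKL1,GKL2} proved uniqueness and the barrier property for all $0<\alpha\ne2$ and both problems in \eqref{opt}, when $\mu$ and $\nu$ are radially symmetric and mutually singular. (The final version \cite{GKL2} assumes $d\ge3$ and mild regularity of $\mu$.) They left general marginals open. Ghoussoub, Kim and Palmer \cite{GKP} removed the symmetry for the minimization of the distance, and for a class of costs satisfying the \emph{stochastic twist condition}
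\begin{equation}\label{twist}
\E^y[\nabla_xc(x,B_\tau)]=\nabla_xc(x,y)\quad\Longrightarrow\quad\tau=0 .
\end{equation}
We show that for general marginals the answer is negative.

\begin{theorem}\label{main}
Let $d\ge3$ and $c(x,y)=|x-y|^\alpha$. Consider the minimization problem with $\alpha>2$, or the maximization problem with $1<\alpha<2$. For every compactly supported probability measure $\mu$ there is a compactly supported $\nu$, with $\supp\mu\cap\supp\nu=\emptyset$, such that \eqref{opt} has a solution and:
\begin{enumerate}
\item all optimal stopping times have the same plan;
\item some optimal stopping time is randomized, and infinitely many are non-randomized;
\item no optimal stopping time is a barrier time.
\end{enumerate}
\end{theorem}

One may take for $\mu$ the uniform measure on a ball. So the theorem of \cite{GKL1,GKL2} fails as soon as the target alone is allowed to be non-symmetric, and no regularity of the source restores it.

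Theorem \ref{main} follows from a partial converse to the result of \cite{GKP}. Write $T_F=\inf\{t\ge0:B_t\in F\}$, and for a bounded open set $D$ put
\[
u_D(x,z)=c(x,z)-\E^z[c(x,B_{T_{D^c}})].
\]
A zero of $\nabla_xu_D$ inside $D$ is a failure of \eqref{twist}.

\begin{theorem}\label{general}
Let $c$ be continuous on $\R^d\times\R^d$ and smooth off the diagonal. Suppose that there are an open ball $D_0$ and distinct points $x_0,y_0\in D_0$ such that, at $(x_0,y_0)$,
\begin{equation}\label{hyp}
\nabla_xu_{D_0}=0,\qquad D^2_{xx}u_{D_0}\text{ is negative definite},\qquad D^2_{xz}u_{D_0}\text{ is invertible}.
\end{equation}
Then the conclusions of Theorem \ref{main} hold for the minimization problem, for every $\mu$ supported in a certain neighbourhood of $x_0$.
\end{theorem}

Given $B_0=x$, an optimal rule solves an obstacle problem. Its value function $u(x,\cdot)$ lies above an obstacle $\psi$ that is common to all $x$. To randomize on a set $\Sigma$, we need $u(x,\cdot)$ to touch $\psi$ on $\Sigma$ without being pushed up there. This must happen on a non-polar set and for all $x$ at once, although the only unknown is $\psi$. We solve this overdetermined system with infinitely many tiny obstacles, which accumulate at a Cantor subset $\Sigma$ of a hyperplane.

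Section \ref{s:traps} builds small obstacles with a prescribed nonlinear response. Section \ref{s:init} uses \eqref{hyp} and a system of thin channels to make $u$ almost vanish on a piece of the hyperplane. Section \ref{s:step}, the core of the proof, reduces the error while passing to a smaller subset. Section \ref{s:proof} takes the limit and proves both theorems.

Several ingredients have precedents. That many small obstacles produce a convex lower order term is known from \cite{CM,DL}; we need this with derivatives in $x$. Smooth free boundaries were shown to be stable in \cite{Sch}. The channels exploit the same freedom of dimension three as the interlocking rings of \cite{BMN}. The iteration is modelled on Nash's \cite{Na} and on Wolff's correction scheme for harmonic gradients \cite{Wo}. The replacement of randomization by path dependence goes back to \cite{BC}.

\section{Small obstacles with a prescribed response}\label{s:traps}

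We write $\B(p,r)$ for open balls, $\B_r=\B(0,r)$ and $A=\overline\B_1$. Let $\Gamma(z)=|z|^{2-d}$, so that $-\Delta\Gamma=c_d\delta_0$, and let $U\lambda=\Gamma*\lambda$. Capacity is normalized by $\capa\overline\B_r=r^{d-2}$. The Green potential of a bounded open set $D$ is
\[
G_D\lambda(z)=U\lambda(z)-\E^z[U\lambda(B_{T_{D^c}})].
\]
We use classical potential theory as in \cite{Do}. In particular, the irregular points of a Borel set form a polar set, and bounded potentials are continuous along Brownian paths.

An integer $k_0$, depending only on $d$, will be chosen in Section \ref{s:step}. Put
\[
M=40dk_0,\qquad K=10d(2d+2)M,\qquad m=2K+2 .
\]
Outside Section \ref{s:init}, and until the limit is taken in Section \ref{s:proof}, constants $C$ depend only on $d$ and $k_0$. For a function $f$ on $A$ with values in a Banach space, and for $N\ge1$, let
\[
\|f\|_{j,N}=\sum_{|\beta|\le j}\frac{N^{-|\beta|}}{\beta!}\sup_A\|\partial_x^\beta f\|,\qquad \|f\|_N=\|f\|_{m,N}.
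\]
These norms decrease with $N$, and they are submultiplicative on scalar functions.

\begin{definition}
Let $O=\B(p,\sigma)$, and let $\cX=C^{m+10}(\overline O)$ with the norm $\sum_\beta\sigma^{|\beta|}\sup|\partial^\beta h|$. A \emph{trap} in $O$ consists of the following data.
\begin{itemize}
\item A closed concentric ball $Q\subset O$ (the \emph{core}), a function $\psi\in C(Q)$, and a measure $\kappa\ge0$ on $Q$ with bounded density.
\item For each $h$ in an open subset of $\cX$, the closure $Z(h)\subset Q$ of a $C^1$ domain, depending continuously on $h$, and a measure $\cE^+(h)$ whose density is bounded, positive on $Z(h)$ and zero elsewhere.
\end{itemize}
We require that $\cE(h)=\cE^+(h)-\kappa$ define a $C^{m+1}$ map into $\cX^*$, and that
\begin{equation}\label{contact}
h+U\cE(h)\ge\psi\ \text{ on }Q,\quad\text{with equality exactly on }Z(h).
\end{equation}
\end{definition}

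Thus $h$ is an incoming field, and $\cE(h)$ is the charge that the obstacle emits in response. The fixed measure $\kappa$ only serves to subtract a constant from this response.

\begin{lemma}\label{trap}
Let $\Lambda$ be smooth, convex and nonincreasing near a compact interval $I$, with $|\Lambda|,|\Lambda'|\le\Lambda_0$ on $I$, where $\Lambda_0\ge1$. Let $M_0,\eta>0$. There is $\rho_0>0$ such that, whenever $0<w\le\rho_0\sigma^{d-2}$, there is a trap in $\B(p,\sigma)$ that is defined on $\{h:h(p)\in I,\ \|h\|_\cX\le M_0\}$ and has the following properties on this set.
\begin{enumerate}
\item[(a)] The map $w^{-1}\cE(h)-\Lambda(h(p))\delta_p$ and its derivatives up to order $m+1$ have norm at most $\eta$.
\item[(b)] $|w^{-1}\capa Z(h)+\Lambda'(h(p))|\le\eta$.
\item[(c)] The capacity of $Q$ and the masses of $\cE^+(h)$ and $\kappa$ are at most $C\Lambda_0w$.
\end{enumerate}
\end{lemma}

We call $\Lambda$ the \emph{response} of the trap and $w$ its \emph{weight}.

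\begin{proof}
\emph{Radial solutions.} Let $\tilde\Lambda(s)=\Lambda(s)+2\Lambda_0+\eta'e^{-s}$ with $\eta'>0$ very small. Near $I$ we have $\tilde\Lambda>0$ and $\tilde\Lambda'<0<\tilde\Lambda''$. Hence $r(s)=(-\tilde\Lambda'(s))^{1/(d-2)}$ has negative derivative, and there is a smooth positive radial function $g$ with $\int_{\B_{r(s)}}g=\tilde\Lambda(s)$ for $s$ near $I$.

Let $\psi_0$ be a smooth radial solution of $-\Delta\psi_0=c_dg$. On $\B_{r(s)}$ the function $\psi_0-U(g1_{\B_{r(s)}})$ is constant, equal to $\psi_0(r(s))-\tilde\Lambda(s)r(s)^{2-d}$. The derivative of this constant in $s$ is $-\tilde\Lambda'(s)r(s)^{2-d}=1$, so we can normalize $\psi_0$ to make it equal to $s$. Then $s+U(g1_{\B_{r(s)}})-\psi_0$ vanishes on the ball. It is positive outside, where it is radial with positive Laplacian and zero Cauchy data.

\emph{Perturbation.} Let $r_*=2\max_Ir$. Consider $h\in C^{m+10}(\overline\B_{r_*})$ with $s=h(0)$ near $I$ and $h-s$ small, so that $g_h=g+\Delta h/c_d>0$. For small $\phi\in C^{1,1/2}(\partial\B_1)$ put
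\[
\Phi(z)=r(s)\big(1+\chi(|z|)\phi(z/|z|)\big)z,\qquad Z=\Phi(\overline\B_1),\qquad V=h+U(g_h1_Z)-\psi_0,
\]
where $\chi$ is a cutoff supported in $(\frac12,\frac32)$ with $\chi(1)=1$. The function $V$ is harmonic in $Z$. We shall solve
\[
\mathcal F(\phi,h):=\big((z\cdot\nabla V)\circ\Phi\big)\big|_{\partial\B_1}+V(0)=0 .
\]
This equation makes the harmonic function $z\cdot\nabla V+V(0)$ vanish in the star-shaped set $Z$, and hence gives $V=0$ in $Z$.

We first check that $\mathcal F$ is $C^{m+2}$ with values in $C^{1,1/2}(\partial\B_1)$. A change of variables shows that $v_j=(\partial_jU(g_h1_Z))\circ\Phi$ satisfies
\[
v_j=(-\Delta)^{-1}\dive\big[(\mathsf A-\mathrm{Id})\nabla v_j+\mathsf F_j1_{\B_1}\big],
\]
where
\[
\mathsf A=r^{2-d}(\det D\Phi)D\Phi^{-1}D\Phi^{-T},\qquad \mathsf F_j=c_dr^{2-d}(g_h\circ\Phi)(\det D\Phi)D\Phi^{-1}\mathbf e_j .
\]
These coefficients depend in a $C^{m+2}$ way on $(\phi,h)$ in the $C^{1/2}$ norm, and $\mathsf A-\mathrm{Id}$ is small and supported in $\B_{3/2}$. The operator $\nabla(-\Delta)^{-1}\dive$ is bounded on $L^2$. By the classical H\"older estimates for Newtonian potentials, it also preserves the class of fields that are $C^{1/2}$ up to $\partial\B_1$ from either side. So $v_j$ is given by a Neumann series, and is a $C^{m+2}$ function of $(\phi,h)$ with values in the piecewise $C^{1,1/2}$ functions. The other terms of $\mathcal F$ are explicit compositions and integrals.

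At $(\phi,h)=(0,s)$ we have $V\equiv0$ in the ball. The variation of $V$ there is therefore just the single layer potential of $g(r)r\dot\phi$ on $\partial\B_r$. Consequently $\partial_\phi\mathcal F$ multiplies spherical harmonics of degree $l$ by $c_dg(r)r^2$ times
\[
\frac1{d-2}\quad(l=0),\qquad\frac l{2l+d-2}=\frac12-\frac{d-2}{2(2l+d-2)}\quad(l\ge1).
\]
This operator is injective. It is a nonzero multiple of the identity plus a multiple of the single layer operator and a rank one term, both compact. So it is invertible.

The implicit function theorem, applied along the compact set $I$, now gives $Z(h)$ and $\cE_0(h)=g_h1_{Z(h)}\,dz$. The map $\cE_0$ is $C^{m+2}$ into the dual of $C^{m+10}$, with bounded derivatives near $I$. We have $V=\nabla V=0$ on $\partial Z$, and by closeness to the radial solution $\partial_r^2V>0$ in an outer collar and $V>0$ beyond it. Hence $V>0$ on $\overline\B_{r_*}\setminus Z$.

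\emph{Scaling.} Put $\rho=w^{1/(d-2)}$ and $\mathsf S_\rho h=h(p+\rho\,\cdot)$. Define
\[
\cE^+=w\,\mathsf S_\rho^*\circ\cE_0\circ\mathsf S_\rho,\qquad Q=\overline\B(p,\rho r_*),\qquad\psi=\psi_0((\cdot-p)/\rho)-U\kappa,
\]
with $\kappa$ uniform on $Q$ of mass $2\Lambda_0w$. Then \eqref{contact} and (c) hold. As $\rho/\sigma\to0$, the operator $\mathsf S_\rho$ converges in norm to $\mathsf S_0h=h(p)$. Since $\mathsf S_0^*\cE_0(\mathsf S_0h)=\tilde\Lambda(h(p))\delta_p$ and $\capa\overline\B_{r(s)}=-\tilde\Lambda'(s)$, we get (a) and (b).
\end{proof}

Now let the incoming field depend on $x\in A$. We say that a trap is \emph{$L$-stable at $(h,\rho,N)$} if, for every $\tilde N\ge N$, the map $\tilde h\mapsto\cE\circ\tilde h$ is defined and $L$-Lipschitz for $\|\cdot\|_{\tilde N}$ on the ball
\[
\{\tilde h\in C^m(A;\cX):\|\tilde h-h\|_{\tilde N}\le\rho\}.
\]
If $N'\ge N$ and $\|h'-h\|_{N'}\le\rho/2$, the trap is then $L$-stable at $(h',\rho/2,N')$.

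Suppose such a ball lies in $\{\|\tilde h\|_{\tilde N}\le M_0\}$ and its members satisfy $\tilde h(p)\in I$. By Lemma \ref{trap}(a) and the chain rule, the difference between $\cE\circ\tilde h$ and $w\Lambda(\tilde h(p))\delta_p$ has size and Lipschitz constant at most $C(1+M_0)^{m}\eta w$ on that ball, uniformly in $\tilde N$. For small $\eta$, stability can therefore be checked on the ideal response.

Next we let traps interact. Let $c$ be continuous on $A\times\R^d$, and let $D\supset\B_1$ be a bounded open set such that $u_D$ is smooth on $A\times\B_1$. Take finitely many traps in balls $O_i=\B(p_i,\sigma_i)$ whose doubles $2O_i$ have pairwise disjoint closures in $\B_1$. For $\lambda=(\lambda_j)$ with $\lambda_j\in\cX_j^*$, put
\[
(\cG\lambda)_i=\Big(\sum_jG_D\lambda_j-U\lambda_i\Big)\Big|_{O_i},\qquad\Gamma_j(z)=(|z-p_j|+\sigma_j)^{2-d}.
\]
The bound $G_D\le\Gamma$, the maximum principle and interior estimates give a constant $C_*$, independent of $D$ and of the traps, such that
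\begin{equation}\label{kernel}
\|(\cG\lambda)_i\|_{\cX_i}\le C_*\sum_j\|\lambda_j\|\Gamma_j(p_i),\qquad
\Big|\sum_jG_D\lambda_j(z)\Big|\le C_*\sum_j\|\lambda_j\|\Gamma_j(z)\quad\Big(z\notin\bigcup2O_j\Big).
\end{equation}
A \emph{solution} is a family $h_i\in C^m(A;\cX_i)$ such that $h_i=u_D+(\cG\lambda)_i$, where $\lambda_j=\cE_j\circ h_j$. Its \emph{value function} is
\[
u=u_D+\sum_jG_D\lambda_j .
\]
On $O_i$ we have $u=h_i+U\lambda_i$, so $u\ge\psi_i$ on $Q_i$. A \emph{configuration} consists of $c$, $D$, the traps and a solution.

\begin{lemma}\label{stab}
Let $\lambda_j^0\in C^m(A;\cX_j^*)$ and $h_i^0=u_D+(\cG\lambda^0)_i$. Let $\Omega>0$ be a function on $\R^d$. Suppose that each trap is $L_i$-stable at $(h_i^0,\Omega(p_i),N)$, and that
\[
C_*\sum_j\|\cE_j\circ h_j^0-\lambda_j^0\|_N\,\Gamma_j\le\frac\Omega2,\qquad C_*\sum_jL_j\Omega(p_j)\Gamma_j\le\frac\Omega2 .
\]
Then there is a solution with $\|h_i-h_i^0\|_N\le\Omega(p_i)$, and $\|(u-u_D-\sum_jG_D\lambda_j^0)(\cdot,z)\|_N\le\Omega(z)$ for $z\notin\bigcup2O_j$.
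\end{lemma}

\begin{proof}
By \eqref{kernel}, the map $h\mapsto u_D+\cG(\cE\circ h)$ is a contraction of the unit ball about $h^0$ for the norm $\max_i\|h_i\|_N/\Omega(p_i)$. The second estimate in \eqref{kernel} gives the bound on $u$.
\end{proof}

\section{Channels and the initial configuration}\label{s:init}

Assume \eqref{hyp}. A \emph{rescaling} of $c$ is a cost of the form
\begin{equation}\label{resc}
\hat c(x,z)=b\,[\,c(x_0+\mathsf Ex,y_0+\varrho z)-c(x_0,y_0+\varrho z)\,],\qquad x\in A,
\end{equation}
where $b,\varrho>0$ and $\mathsf E$ is an invertible matrix. Here $x$ is a label for the starting point $\iota(x)=(x_0+\mathsf Ex-y_0)/\varrho$. By Brownian scaling, and because the subtracted term has a fixed expectation, rescaling does not change the optimizers of \eqref{opt}. We call a rescaling and a bounded open set $D\supset\B_1$ \emph{admissible} if $\iota(A)\subset D\setminus\overline\B_3$ and $\iota(A)$ lies in the component of $D$ that contains $\B_1$. From now on $u_D$ refers to the rescaled cost.

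\begin{proposition}\label{route}
Let $v$ be an $\R^d$-valued harmonic polynomial, and let $\delta,\eta>0$. There are an admissible rescaling and set $D$ such that $u_D$ is within $\eta$ of $x\cdot v(z)-\delta|x|^2$ in $C^{2m+10}(A\times\overline\B_{3/4})$, and the Green functions of $D$ and $\B_1$ differ by at most $\eta$ on $\overline\B_{3/4}\times\overline\B_{3/4}$.
\end{proposition}

\begin{proof}
For a compact set $H\subset\overline\B_2\setminus\B_1$ put
\[
f(z)=\P^z(T_H=\infty),\qquad V(z)=z-\E^z[B_{T_H};T_H<\infty].
\]
Let $c_0=2d/(d-2)$, and let $\tilde v$ be a harmonic polynomial field with $|\tilde v|<1$ on $\partial\B_1$. We first show that, for suitable $H$ and $\lambda>0$, the pair $(f,V)/\lambda$ is arbitrarily close to $(1,c_0\tilde v)$ on $\overline\B_{4/5}$, while $\partial\B_1\setminus H$ has arbitrarily small area.

Let $\mathsf P$ be the Poisson kernel of $\B_1$, with $\mathsf P(0,\cdot)=1$. Each value of $\tilde v$ on the sphere is an average of two unit vectors. So there are distinct $\zeta_i\in\partial\B_1$, distinct unit vectors $\xi_i$ and weights $k_i>0$ such that $\sum_ik_i\mathsf P(\cdot,\zeta_i)(1,\xi_i)$ is as close as we wish to $(1,\tilde v)$ on $\overline\B_{4/5}$.

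Since $d\ge3$, we can join $\zeta_i$ to $2\xi_i$ by pairwise disjoint smooth arcs through the shell $\{1<|z|<2\}$. We take them radial near their ends and straight near an interior point $o_i$. Let $H$ be the closed shell minus the open $a$-neighbourhoods of the arcs, together with the \emph{valves} $\overline\B(o_i,s_i)$, where $0\le s_i\le2a$. Each channel meets each of the two spheres in a \emph{door} of diameter $O(a)$. Fix a small $\eta_1>0$, and let $a\ll\eta_1$. The following estimates are uniform in $(s_i)$.

For the solid ball $\overline\B_2$, the functions $f$ and $V$ would be $1-(2/|z|)^{d-2}$ and $z(1-(2/|z|)^d)$. Their ratio tends to $c_0\xi$ as $z\to2\xi\in\partial\B_2$. The actual $f$ and $V$ differ from these by exterior Poisson integrals of bounded data supported on the doors. On the cap $S_i=\partial\B(2\xi_i,\eta_1)\setminus\overline\B_2$ these integrals are at most $C(\eta_1)a^{d-1}(|z|-2)$. Hence $|V-c_0\xi_if|\le C\eta_1f$ on $S_i$ when $a$ is small. Let $T$ be the entry time into $\bigcup S_i$, and let $f_i(z)=\P^z(T_H=\infty,\ B_T\in S_i)$. The strong Markov property at $T$ gives
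\[
f=\sum_if_i,\qquad\Big|V-c_0\sum_i\xi_if_i\Big|\le C\eta_1f\qquad\text{in }\B_1 .
\]

In $\B_1$, $f_i$ is the Poisson integral of its values on the inner doors. Therefore $f_i\le C(\eta_1)f_i(0)$ on each cap $\B_1\cap\partial\B(\zeta_j,\eta_1)$. A path that starts on the door $j\ne i$, avoids $H$ and has $B_T\in S_i$ must cross the $j$-th of these caps before $T$. So the same bound holds on that door, whose area tends to zero with $a$. It follows that $f_i-f_i(0)\mathsf P(\cdot,\zeta_i)=o(f_i(0))$ on $\overline\B_{4/5}$ as $a\to0$.

Fix $a$ small. The number $f_i(0)$ is continuous in $(s_j)$, because $\min_t|B_t-o_j|$ has no atom in $[0,2a]$. It is positive when $s_i=0$ and zero when $s_i=2a$. For small $\lambda>0$, the Poincar\'e--Miranda theorem gives valves with $f_i(0)=\lambda k_i$ for all $i$. This proves the claim.

Now write $D^2_{xx}u_{D_0}(x_0,y_0)=-2\mathsf Q$ and $\mathsf M=\mathsf Q^{-1/2}D^2_{xz}u_{D_0}(x_0,y_0)$. Choose $n$ so large that the claim applies to $\tilde v=\mathsf M^{-1}v/(c_0n)$, and put $\delta'=\delta/n$. In \eqref{resc} take
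\[
\mathsf E=\varrho\delta'\mathsf Q^{-1/2},\qquad b=\frac n{\lambda\varrho^2\delta'},\qquad\hat D_0=\frac{D_0-y_0}\varrho,\qquad D=\hat D_0\setminus H .
\]
By Taylor's formula and \eqref{hyp}, $u_{\hat D_0}\to\frac n\lambda(x\cdot\mathsf Mz-\delta'|x|^2)$ in $C^\infty_{\rm loc}$ as $\varrho\to0$. Since
\[
u_D(x,z)=u_{\hat D_0}(x,z)-\E^z[u_{\hat D_0}(x,B_{T_H});\,T_H<T_{\hat D_0^c}],
\]
we get $u_D\to\frac n\lambda(x\cdot\mathsf MV-\delta'|x|^2f)$ in $C^\infty_{\rm loc}(A\times\B_1)$. This limit is as close as we wish to $x\cdot v-\delta|x|^2$.

The difference of the Green functions is a Poisson integral over the inner doors, so it is small. Finally, $f(0)>0$ shows that $\B_1$ is connected to the outside of $\overline\B_2$, which gives admissibility for small $\varrho$.
\end{proof}

We now state the property to be propagated. Let $P=\{z_1=0\}$, and call a multi-index \emph{tangential} if its first entry is zero. Put
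\[
\mathcal I=(0,\mathbf e_2,\dots,\mathbf e_d,\mathbf e_2+\mathbf e_3),\qquad Ju=(\partial_{z_1}\partial_z^\gamma u)_{\gamma\in\mathcal I}\in\R^{d+1}.
\]
Let $\theta_0=(2\cdot4^dC_*)^{-1}$, and let $\eta_0$ be the constant of Lemma \ref{gauss} below.

\begin{definition}\label{scale}
Let $0<R<1$, $N=1/R$ and $\eps=R^M$. A configuration has \emph{scale $R$}, with a finite set of \emph{nodes} $\cY\subset P$, if the balls $\B(y,R)$, $y\in\cY$, are pairwise disjoint, lie in $\B_{1/4}$ and avoid every $2O_i$, and if the following hold for $z$ in these balls.
\begin{enumerate}
\item[(i)] $R^{|\beta|}\|\partial_z^\beta u(\cdot,z)\|_N\le1$ for $|\beta|\le K$.
\item[(ii)] $R^{|\beta|}\|\partial_z^\beta u(\cdot,z)\|_N\le\eps$ for $z\in P$ and tangential $|\beta|\le K$.
\item[(iii)] $\|\partial_x^\beta\big(Ju(x,z)-(x,|x|^2)\big)\|_{m-2,N}\le\eta_0-R$ for $|\beta|\le2$.
\item[(iv)] Each trap is $L_i$-stable at $(h_i,\eps,N)$, and $\sum_iL_i\Gamma_i\le\theta_0-R$ on $\R^d$.
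\end{enumerate}
\end{definition}

So $u$ almost vanishes on $P$, while its normal derivative there records both $x$ and $|x|^2$.

\begin{proposition}\label{start}
For every sufficiently small $R$ there is a configuration of scale $R$ with $\cY=\{0\}$, built on an admissible rescaling and set $D$. None of its cores meets $\overline\B_{1/4}$.
\end{proposition}

\begin{proof}
Put $v^*(z)=z_1(1,z_2,\dots,z_d)$ and $u^*=x\cdot v^*(z)+|x|^2z_1z_2z_3$. For small $R$, the function $u^*$ satisfies (i)--(iii) strictly. It suffices to approximate $u^*$ near the origin by value functions that satisfy (iv).

For large $C_0$, the function $C_0+z_1z_2z_3$ is, in $\B_{1/2}$, the $\B_1$-Green potential of a positive measure on $\partial\B_{1/2}$. Discretize this measure $d$ times, on disjoint sets of points. This gives distinct points $p_j\in\partial\B_{1/2}$, indices $i(j)\in\{1,\dots,d\}$ and weights $k_j>0$ such that each
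\[
F_i=\sum_{j:\,i(j)=i}k_jG_{\B_1}\delta_{p_j}
\]
is as close as we wish to $C_0+z_1z_2z_3$ on $\overline\B_{1/3}$. Fix balls $O_j$ about the $p_j$ whose doubles have disjoint closures in $\B_{3/4}\setminus\overline\B_{1/3}$.

We use the Runge--Walsh theorem \cite{AG}: a function harmonic near a compact set with connected complement is a uniform limit there of harmonic polynomials. For small $\delta>0$ it gives a field $v$ within $\delta^2$ of $\mathbf e_{i(j)}$ on $2O_j$, and within $\delta^2$ of $\delta(v^*+6(F_1,\dots,F_d))$ on $\B_{1/3}$. Apply Proposition \ref{route} to $v$, with $C_0\delta$ in place of $\delta$ and $\eta=\delta^2$.

Put in $O_j$ a trap of weight $\delta k_j$ and response $s^2-6s$ on $[-2,2]$. The accuracy in Lemma \ref{trap} can be made to tend to zero with $\delta$. Let
\[
\lambda_j^0=\delta k_j(x_{i(j)}^2-6x_{i(j)})\delta_{p_j}.
\]
Then $h_j^0=x_{i(j)}+O(\delta)$, the traps are $O(\delta)$-stable at $(h_j^0,\frac12,1)$, and $\cE_j\circ h_j^0-\lambda_j^0=o(\delta)$. Lemma \ref{stab} applies with a constant $\Omega=o(\delta)$. On $A\times\B_{1/4}$, with $m$ derivatives in each variable, it gives
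\[
\frac u\delta=x\cdot v^*+\sum_ix_i^2(F_i-C_0)+o(1).
\]
Now divide the cost, the obstacles, the fields and the charges by $\delta$. This keeps the constants $L_j=O(\delta)$ and enlarges the radii of stability.
\end{proof}

\section{A correction scheme}\label{s:step}

Given a small $R$, we keep $N=1/R$ and $\eps=R^M$, and put
\begin{gather*}
q=R^{1/((2d+2)M)},\qquad\bar r=Rq^{2d},\qquad r=\bar rq,\qquad R'=rq=R^{1+1/M},\\
\bar N=N/q,\qquad N'=1/R',\qquad\eps'=(R')^M=R\eps,\qquad\ell=R^{k_0}.
\end{gather*}
Then $q^K=R^{10d}$, $\eps=\ell^{40d}$ and $N\le\bar N\le N'\le R^{-2}$.

The plan is as follows. Near a point of $P$, the error $u|_P$ can be cancelled to high order by point charges that depend on $x$. Up to a constant, each such charge is almost a positive combination of Gaussians in $x$. A Gaussian is a convex decreasing function of a paraboloid, so traps will emit it if their incoming field is that paraboloid. By (iii), a second layer of traps can extract any such paraboloid from the normal derivative of $u$. We begin with three lemmas, one for each of these operations.

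\begin{lemma}\label{charges}
There are finitely many distinct points $\zeta_j\in P$ with $1\le|\zeta_j|\le2$, and linear forms $l_j$ on the polynomials $\mathsf p$ of degree $<K$ on $P$, with the following property. The function $\sum_jl_j(\mathsf p)\Gamma(z-\zeta_j)$ equals $\mathsf p+O(|z|^K)$ on $P$ near $0$, and it is bounded by $C|\mathsf p||z|^{-K}$ for $z\in\R^d$, $|z|\ge4$.
\end{lemma}

\begin{proof}
We must prescribe $\sum_jl_j\partial^\beta\Gamma(\zeta_j)$ and make $\sum_jl_j\zeta_j^\beta$ vanish, for tangential $|\beta|<K$. It suffices to show that the functions $\partial^\beta\Gamma$ and $\zeta^\beta$ are linearly independent on the annulus.

A linear relation extends analytically to $P\setminus\{0\}$, and by homogeneity its polynomial part vanishes. What remains is $\mathsf q(\partial)\Gamma=0$ on $P\setminus\{0\}$, for a polynomial $\mathsf q$. The Fourier transform of $\Gamma|_P$ is a multiple of $|\xi|^{-1}$, so $\mathsf q(i\xi)/|\xi|$ is a polynomial. This forces $\mathsf q=0$.
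\end{proof}

\begin{lemma}\label{gauss}
There are constants $\eta_0>0$ and $C_1\ge2$ such that the following holds for small $R$. Let $(X,Y)\in C^m(A;\R^d\times\R)$ satisfy $\|\partial^\beta((X,Y)-(x,|x|^2))\|_{m-2,N}\le\eta_0$ for $|\beta|\le2$. For $a\in R^{10d}\Z^d\cap\B_2$ there are functions $S_a=\omega_a\cdot(X,Y)+\omega_a^0$ with
\[
|\omega_a|+|\omega_a^0|\le C,\qquad S_a(x)\ge\tfrac12|x-a|^2,\qquad\|\exp(-\bar N^2S_a)\|_{\bar N}\le C .
\]
Moreover, for every $e$ with $\|e\|_N\le1$ there are weights $0<\vartheta_a\le C$ such that
\[
\Big\|\sum_a\vartheta_a\exp(-\bar N^2S_a)-e-C_1\Big\|_{N'}\le CR^{6d}.
\]
\end{lemma}

\begin{proof}
Extend $e$ and $(X,Y)-(x,|x|^2)$ to $\R^d$ by a linear extension operator that is bounded on each $C^j$, $j\le m$. Choose $C_1$ so that $f=e+C_1\ge1$ on $\R^d$. For $|a|\le3$ put
\[
S_a(x)=Y(x)-Y(a)-\omega(a)\cdot(X(x)-X(a)),\qquad\omega(a)=DX(a)^{-T}\nabla Y(a).
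\]
Then $S_a$ vanishes to second order at $a$. By Taylor's formula $S_a(x)=\mathsf H(x,a)[x-a]$, where the quadratic form $\mathsf H$ is within $C\eta_0$ of the identity in $\|\cdot\|_{m-2,N}$, with derivatives in both variables. For small $\eta_0$ this gives the three stated bounds.

Cut off $\mathsf H-\mathrm{Id}$ in the variable $a$ between $\B_2$ and $\B_3$, and define
\[
T\phi(x)=\bar N^d\int_{\R^d}\phi(a)\sqrt{\pi^{-d}\det\mathsf H(a,a)}\,\exp\big(-\bar N^2\mathsf H(x,a)[x-a]\big)\,da .
\]
Substitute $a=x+\xi/\bar N$. If $a$ is replaced by $x$ in $\phi$ and $\mathsf H$, the integral becomes $\phi(x)$. The mean value theorem therefore gives, with norms over $\R^d$,
\[
\|T\phi-\phi\|_{j,N}\le Cq\|\phi\|_{j+1,N}\qquad(j<m-2=2K).
\]
Let $\phi=\sum_{i<K}(\mathrm{Id}-T)^if$. Then $\|\phi-f\|_{1,N}\le Cq$, so $\phi\ge\frac12$. Also $\|T\phi-f\|_{K,N}\le Cq^K=CR^{10d}$.

Now replace $T\phi$ on $A$ by its Riemann sum over $R^{10d}\Z^d\cap\B_2$. This defines the weights, and $\sum_a\vartheta_a\le C\bar N^d$. In $\|\cdot\|_{K,\bar N}$ the integrand is $C\bar N^{d+1}$-Lipschitz in $a$, and it is exponentially small for $|a|\ge\frac32$. So the sum is within $CR^{8d-2}$ of $f$ in $\|\cdot\|_{K,N'}$. The derivatives of order greater than $K$, of the sum and of $f$, contribute at most $C(\bar N/N')^K\bar N^d\le CR^{8d}$ to $\|\cdot\|_{N'}$.
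\end{proof}

\begin{lemma}\label{moments}
For each $\gamma\in\mathcal I$ there is $f_\gamma\in C_c^\infty(P\cap\{1<|\zeta|<2\})$ such that, for tangential $\beta$,
\[
\int_Pf_\gamma\zeta^\beta=0\quad(|\beta|<10d),\qquad\int_Pf_\gamma\Gamma\zeta^\beta=1_{\{\beta=\gamma\}}\quad(|\beta|\le|\gamma|).
\]
\end{lemma}

\begin{proof}
Take $f_\gamma=\phi(|\zeta|)\zeta^\gamma$. By parity, the conditions reduce to a prescribed value of $\int\phi(t)t^{2|\gamma|}dt$ and to the vanishing of finitely many integrals $\int\phi(t)t^{2|\gamma|+2i+d-2}dt$ with $i\ge0$. The exponents are distinct, so this is possible.
\end{proof}

The \emph{children} of a node $y$ are the points of $y+(\{0\}\times\bar r\Z^{d-1})$ in $\B(y,R/2)$. Let $\cY'$ be the set of all children. Then $\#\cY'\le R^{-2d}$. The balls $\B(y',\bar r/2)$, $y'\in\cY'$, are disjoint, and each lies in the ball of its parent.

\begin{proposition}\label{step}
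There are $k_0$ and $R_*>0$, depending only on $d$, with the following property. By adding finitely many traps, any configuration of scale $R\le R_*$ can be turned into one of scale $R'$ with nodes $\cY'$. Moreover:
\begin{enumerate}
\item[(a)] The old traps keep their constants $L_i$, and their fields $h_i$ change by at most $\eps R$.
\item[(b)] Each new $2O_i$ lies in a shell $\B(y',3r)\setminus\B(y',3r/4)$, $y'\in\cY'$. Its constant $L_i$ bounds $\capa Q_i$ and the masses of $\cE_i^+$ and $\kappa_i$. Summing over the new traps, $\sum L_i\le R^d$ and $\sum L_i\Gamma_i\le R^d$.
\item[(c)] Each shell contains a family of new traps, with numbers $n_i>0$ and points $a_i\in\B_2$, such that for all $x\in A$ and all $\tilde h_i$ with $\|\tilde h_i-h_i(x)\|_{\cX_i}\le\eps$,
\[
\Big|\sum_in_i\capa Z_i(\tilde h_i)-1\Big|\le R,\qquad\sum_in_i|x-a_i|\capa Z_i(\tilde h_i)\le2R^{1/2}.
\]
\end{enumerate}
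\end{proposition}

Part (c) will only be used to prove that the plan is unique.

\begin{proof}
Write $F=\cO(t)$ if $\|F\|_{N'}\le CR^{-n}t$, where the exponent $n$ depends on $d$ \emph{but not on $k_0$}. Finitely many such estimates occur. We take $k_0$ large compared with their exponents, and then $R_*$ small. Any positive power of $\ell$ that occurs below then absorbs the losses $R^{-n}$.

\smallskip
\emph{Step 1. The desired correction.} For $y'\in\cY'$, apply Lemma \ref{charges} to minus the Taylor polynomial of $\zeta\mapsto u(x,y'+r\zeta)$ on $P$. By (ii), this gives \emph{sites} $p=y'+r\zeta_j$ and charges $\eps e_p(x)$ with $\|e_p\|_N\le Cr^{d-2}\le1$. Put
\[
\Psi(x,z)=\eps\sum_pe_p(x)\Gamma(z-p),
\]
summing over the sites of all children.

The sites of one child contribute at most $C\eps q^K=C\eps R^{10d}$ outside its ball $\B(y',\bar r/2)$. On $P$, the sum of $u$ and the contribution of $y'$ vanishes to order $K$ at $y'$, and its $K$-th tangential derivatives are at most $C\eps r^{-K}$ on $\B(y',r/2)$. Since $R'/r=q$, we obtain
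\begin{equation}\label{Psi}
\begin{aligned}
&\|\Psi\|_N\le\eps R^3\quad\text{outside }\textstyle\bigcup\B(y',\bar r/2),\qquad\|\Psi\|_N\le C\eps\quad\text{on }\B(y',r/2),\\
&(R')^{|\beta|}\|\partial_z^\beta(u+\Psi)\|_N\le\eps R^3\quad\text{on }P\cap\B(y',R'),\text{ for tangential }|\beta|\le K .
\end{aligned}
\end{equation}

\smallskip
\emph{Step 2. Two layers of charges.} For each site $p$, apply Lemma \ref{gauss} to $Ju(\cdot,p)$ and $e_p$. Index the results by $g=(p,a)$. There are $\cO(1)$ such indices. Put
\[
c_p=\frac{C_1}{\sum_a\vartheta_{p,a}}\le3,\qquad e_g=\eps\vartheta_g\big(\exp(-\bar N^2S_g)-c_p\big),
\]
so that
\begin{equation}\label{sumg}
\Big\|\sum_ae_{p,a}-\eps e_p\Big\|_{N'}\le C\eps R^{6d}.
\end{equation}
Choose points $z_g\in P$ at mutual distance at least $\ell$, with $|z_g-p|=\cO(\ell)$. Let $b=\eps\ell^{-7d}$ and $W=\partial_{z_1}u|_P$. On $P$ define
\[
f_g(z)=b\sum_{\gamma\in\mathcal I}\omega_{g,\gamma}\,\ell^{-2-2|\gamma|}f_\gamma\Big(\frac{z-z_g}{\ell^2}\Big),\qquad\text{so that}\quad|f_g|\le Cb\ell^{-6}\le C\eps\ell^{-9d}.
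\]
The \emph{outer layer} of $g$ is the image of the measure $f_g(z)W(x,z)\,dz$ on $P$ under the map
\[
z\mapsto z^*=z-\sqrt\eps\,(\sgn f_g(z))\,\mathbf e_1 .
\]
The \emph{inner layer} is $e_g(x)\chi_g(z)\,dz$, where $\chi_g\le C\ell^{-7(d-1)}$ is a smooth probability density supported in $P\cap\B(z_g,\ell^7)$.

By (i), the derivatives of $W$ up to order $10d$ are $\cO(1)$. The potential of the outer layer has three properties.
\begin{itemize}
\item It is $\cO(\eps\ell^{-9d})$ everywhere.
\item It is $\cO(\eps\ell)$ at distance at least $\ell/2$ from $z_g$. Indeed, moving the layer back to $P$ costs $\cO(\eps\ell^{-9d}\sqrt\eps)$, and $\sqrt\eps=\ell^{20d}$. After that, the vanishing moments in Lemma \ref{moments} gain a factor $(\ell^2/\ell)^{10d}$.
\item It equals $b\,\omega_g\cdot Ju(\cdot,p)+\cO(b\ell)$ on $\B(z_g,\ell^7)$. Indeed, moving the layer to $P$ and the point to $z_g$ costs $\cO(b\ell^{-6}(\sqrt\eps+\ell^7))$. What remains is
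\[
b\sum_\gamma\omega_{g,\gamma}\ell^{-2|\gamma|}\int_Pf_\gamma(\zeta)\Gamma(\zeta)W(\cdot,z_g+\ell^2\zeta)\,d\zeta=b\,\omega_g\cdot Ju(\cdot,z_g)+\cO(b\ell^2),
\]
and $Ju(\cdot,z_g)-Ju(\cdot,p)=\cO(\ell)$.
\end{itemize}
The potential of the inner layer has norm at most $C\eps\Omega_g$, where
\[
\Omega_g(z)=(|z-z_g|+\ell^7)^{2-d},\qquad\eps\Omega_g\le b\ell^{14}.
\]
At distance at least $r/2$ from $p$, it equals $e_g\Gamma(z-p)+\cO(\eps\ell)$.

Let $\Xi$ be the total potential of all the layers. These estimates and \eqref{sumg} give
\begin{equation}\label{Xi}
\begin{aligned}
&\Xi=\cO(\eps\ell^{-9d})\quad\text{everywhere},\qquad\Xi=b(S_g-\omega_g^0)+\cO(b\ell)\quad\text{on }\B(z_g,\ell^7),\\
&\|\Xi-\Psi\|_{N'}\le\eps R^3\quad\text{at distance at least }r/2\text{ from all sites}.
\end{aligned}
\end{equation}
In particular $\|\Xi\|_{N'}\le2\eps R^3$ outside $\bigcup\B(y',\bar r/2)$, hence on $D^c$ and on the old balls $2O_i$. By the maximum principle, the Green potential of the layers differs from $\Xi$ by at most $2\eps R^3$.

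\smallskip
\emph{Step 3. Realizing the layers by traps.} Take a square lattice in $P$ of mesh $5\sigma$, where $\sigma$ will be chosen last. All new traps have radius $\sigma$. For each lattice point $z$:
\begin{itemize}
\item If $f_g(z)\ne0$, put at $z^*$ a trap with weight $w_i=(5\sigma)^{d-1}|f_g(z)|/\sqrt\eps$ and response $-s$ on $[-2,2]$.
\item If $\chi_g(z)>0$, put at $z$ a trap with weight $w_i=(5\sigma)^{d-1}\chi_g(z)\,\eps\vartheta_g\bar N^2/b$ and response
\[
\Lambda_g(s)=\frac b{\bar N^2}\Big(\exp\big(-\bar N^2(s/b+\omega_g^0)\big)-c_p\Big)\quad\text{on}\quad\Big\{-2\bar N^{-2}\le s/b+\omega_g^0\le1+\sup_AS_g\Big\}.
\]
\end{itemize}
These finitely many responses and their first derivatives are bounded by an absolute constant.

For a new trap, let $\lambda_i^0$ be the point mass at $p_i$ in the Riemann sum of its layer. For an old trap, let $\lambda_i^0$ be its present charge. As $\sigma\to0$, the potentials of these Riemann sums converge uniformly to $\Xi$, provided the own term is omitted inside each $2O_i$. The fields $h_i^0=u_D+(\cG\lambda^0)_i$ therefore stay bounded in $C^m(A;\cX_i)$. Since $w_i/\sigma^{d-2}\to0$, Lemma \ref{trap} provides the traps, with an accuracy $\eta$ that tends to zero with $\sigma$.

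For small $\sigma$, (i), (ii) and \eqref{Xi} give
\begin{equation}\label{fields}
\begin{aligned}
\|h_i^0-h_i\|_{N'}&\le C\eps R^3&&\text{for old traps},\\
h_i^0(p_i)&=-\sqrt\eps\,(\sgn f_g(z))\,W(\cdot,z)+\cO(\eps\ell^{-9d})&&\text{for outer traps},\\
h_i^0(p_i)&=b\big(S_g-\omega_g^0+\cO(\ell)\big)&&\text{for inner traps}.
\end{aligned}
\end{equation}
The new traps are $L_i$-stable at $(h_i^0,b\bar N^{-2},N')$ with $L_i=Cw_i$. For the outer traps this is clear. For the inner ones, write $h(p_i)=b(S_g-\omega_g^0)+k$ with $\|k\|_{\tilde N}\le2b\bar N^{-2}$. Then
\[
\Lambda_g(h(p_i))=b\bar N^{-2}\big(\exp(-\bar N^2S_g)\exp(-\bar N^2k/b)-c_p\big),
\]
and we use Lemma \ref{gauss} and submultiplicativity. We take $C$ large enough for $L_i$ to dominate the quantities in Lemma \ref{trap}(c).

The outer weights have surface density $\cO(\ell^{11d})$. The inner weights of $g$ have total mass $\cO(\ell^{7d})$, and contribute $\cO(\ell^{7d})\Omega_g$ to $\sum L_i\Gamma_i$. So both sums in (b) are $\cO(\ell)$. This proves (b), and gives $\sum L_i\Gamma_i\le\theta_0-R'$ over all traps.

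By \eqref{fields}, the residual $\|\cE_i\circ h_i^0-\lambda_i^0\|_{N'}$ is at most $CL_i\eps R^3$ for old traps. It is $\cO(w_i\eps\ell^{-9d})$ for outer traps and $\cO(w_ib\ell)$ for inner traps. Hence
\[
\sum_i\|\cE_i\circ h_i^0-\lambda_i^0\|_{N'}\Gamma_i\le C\eps R^3+\cO(\eps\ell)\Big(1+\sum_g\Omega_g\Big).
\]
So the first inequality of Lemma \ref{stab} holds for
\[
\Omega=\eps R^2+\eps\ell^{1/2}\sum_g\Omega_g .
\]
For the second, the triangle inequality gives
\[
\Omega_g(p_j)\Gamma_j(z)\le2^{d-2}\Omega_g(z)\big(\Gamma_j(z)+\Omega_g(p_j)\big).
\]
Also $\Omega_g(p_j)\le2^{d-2}\Gamma_j(z_g)$, because $\sigma_j\le|p_j-z_g|+\ell^7$ for old and new traps alike. Thus $C_*\sum_jL_j\Omega(p_j)\Gamma_j\le4^dC_*\theta_0\Omega=\Omega/2$.

Finally, $\Omega\le b\ell$ everywhere, and $\Omega\le2\eps R^2$ on the old traps and on the balls $\B(y',r/2)$. These values are well within the radii of stability. Lemma \ref{stab} therefore gives a solution, with value function $u'$, and (a) and (iv) hold for it.

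\smallskip
\emph{Step 4. The new estimates.} On $\B(y',r/2)$ the function $u'-u-\Psi$ is harmonic, with $\|\cdot\|_{N'}$-norm at most $3\eps R^2$. With \eqref{Psi} and interior estimates, this gives (ii) at scale $R'$, since $C\eps R^2\le\eps'$.

On the same ball, $u'-u$ is harmonic with norm at most $C\eps$. So the left side of (i) at scale $R'$ is at most $C(\eps+R'/R)\le1$; for $\beta=0$ we use $\|u(\cdot,y')\|_N\le\eps$. The left side of (iii) increases by at most $C\eps r^{-3}(N')^2\le R-R'$.

For (c), fix a site $p$ of $y'$, and take one inner trap $i$ for each $g=(p,a)$. Put $a_i=a$ and $n_i=\vartheta_a^0/(C_1w_i)$, where $\vartheta_a^0$ are the weights of Lemma \ref{gauss} for $e=0$. By Lemma \ref{trap}(b) and \eqref{fields},
\[
w_i^{-1}\capa Z_i(\tilde h_i)=\exp(-\bar N^2S_g(x))+\cO(\ell).
\]
This gives the first estimate. The second follows because the Gaussian is at most $\exp(-1/(2R))$ when $|x-a|\ge R^{1/2}$.
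\end{proof}

\section{An optimal stopping problem without barrier solutions}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{general}]
Start from Proposition \ref{start} with a small $R_0$, and iterate Proposition \ref{step}. This gives configurations of scales $R_k$, with nodes $\cY_k$ and value functions $u_k$. We work with the rescaled cost, which we again call $c$. The set $x_0+\mathsf EA$ is a neighbourhood of $x_0$. We let $\mu$ be any probability measure on the labels $x\in A$, and start Brownian motion at $\iota(x)$.

\smallskip
\emph{The limit.} Let
\[
\Sigma=\bigcap_k\bigcup_{y\in\cY_k}\overline\B(y,R_k)\subset P .
\]
By Proposition \ref{step}(a), the field of each trap converges uniformly to a continuous function $h_i(x)$. Put
\[
Z_{i,x}=Z_i(h_i(x)),\qquad Z_x=\bigcup_iZ_{i,x},\qquad\lambda_x^+=\sum_i\cE_i^+(h_i(x)),\qquad\kappa=\sum_i\kappa_i .
\]
By Proposition \ref{step}(b), these measures have uniformly bounded mass. Define
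\[
u=u_D+G_D\lambda_x^+-G_D\kappa .
\]
By (b) and dominated convergence, $u=h_i+U\cE_i(h_i)$ on $O_i$ and $u=\lim u_k$ on $\Sigma$. Hence $u=0$ on $\Sigma$, by (ii).

The cores accumulate only at $\Sigma$, so $F=\partial D\cup\Sigma\cup\bigcup_iQ_i$ is compact. It is disjoint from $\iota(A)$. Define $\psi=\psi_i$ on $Q_i$ and $\psi=0$ on $\partial D\cup\Sigma$. Then
\begin{equation}\label{touch}
u(x,\cdot)\ge\psi\ \text{ on }F,\quad\text{with equality exactly on the compact set }F_x=\partial D\cup\Sigma\cup Z_x .
\end{equation}
The point of the construction is that $\Sigma$ belongs to $F_x$ but carries no part of $\lambda_x^+$.

\smallskip
\emph{The set $\Sigma$ is reached.} Consider the probability measure on $\Sigma$ that divides the mass of each node equally among its children. The mean of $\Gamma$ over pairs of points descending from different children of a node of $\cY_k$ is at most $CR_k^{2-d}$. So the energy of this measure is at most $C\sum_kR_k^{2-d}/\#\cY_k$. The ratio of consecutive terms is at most
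\[
Cq_k^{\,2d(d-1)-(2d+2)(d-2)}=Cq_k^4\le\tfrac12 .
\]
Hence $\capa\Sigma\ge c_1R_0^{d-2}$, where $c_1>0$ depends only on $d$.

A path started on $\partial\B_{2R_0}$ thus hits $\Sigma$ with probability at least $3^{2-d}c_1$. The probability that it returns to $\overline\B_{R_0}$ after leaving $\B_{1/4}$ is $(4R_0)^{d-2}$. The probability that it ever hits a core added during the iteration is at most $R_0^{2-d}\sum_kR_k^d\le2R_0^2$. Both are negligible for small $R_0$. By admissibility, a path from $\iota(x)$ has a positive probability of reaching $\partial\B_{2R_0}$ before it meets $D^c$ or any core. So the stopping times
\[
\tau_+=T_{D^c\cup Z_x},\qquad\tau_-=\tau_+\wedge T_\Sigma
\]
satisfy $\P^{\iota(x)}(\tau_-<\tau_+)>0$ for every $x$. Both stop in $F_x$. Let $\tau^*$ be $\tau_-$ or $\tau_+$ according to an independent fair coin, and let $\nu$ be the law of $B_{\tau^*}$. Then $\supp\nu\subset F$.

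\smallskip
\emph{Optimality.} Let $\tau$ be any competitor with the same marginals, and put $T=T_{D^c}$. The second moments give $\E\tau=\E\tau^*$. The first entry time into $D^c$ after $\tau$ is at least $T$, and its expectation is $\E\tau+\E^\nu T=\E\tau^*+\E^\nu T=\E T$. So it equals $T$, which means that $\tau\le T$.

Let $\rho_x$ be the density of $\lambda_x^+$. Write $c=u+(c-u_D)-G_D\lambda_x^++G_D\kappa$, and note that $c-u_D$ is harmonic in $D$. We obtain
\begin{multline*}
\E[c(x,B_\tau)]=\int\big(c-u_D-G_D\lambda_x^+\big)(x,\iota(x))\,d\mu+\int(\psi+G_D\kappa)\,d\nu\\
+\E[u(x,B_\tau)-\psi(B_\tau)]+\frac{c_d}2\,\E\int_0^\tau\rho_x(B_t)\,dt .
\end{multline*}
All terms are finite. Indeed, the potentials $G_D\lambda_x^+$ and $G_D\kappa$ are superharmonic in $D$ and bounded on $\iota(A)$, and $\psi(B_{\tau^*})=u(x,B_{\tau^*})$.

The first line does not depend on $\tau$. The terms on the second line are nonnegative, and they vanish for $\tau^*$. So $\tau^*$ is optimal. Moreover, Brownian motion spends positive time in $Z_{i,x}$ immediately after hitting it. Therefore every optimal $\tau$ satisfies
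\begin{equation}\label{slack}
B_\tau\in F_x\quad\text{and}\quad\tau\le\tau_+\quad\text{almost surely}.
\end{equation}

\smallskip
\emph{Proof of (1).} Let $\tau$ be optimal, and let $\pi_x$ be the law of $B_\tau$ given $x$. Put
\[
m_x=\Gamma(\cdot-\iota(x))-U\pi_x\ge0 .
\]
The potentials $U\pi_x$ are uniformly bounded. By \eqref{slack}, $m_x$ vanishes on $Z_x$, and on $D^c$ except for a polar set. Since $\iota(x)$ is at distance more than $2$ from $\B_1$, we have $\pi_x(Q)\le\capa Q$ for closed balls $Q\subset\B_1$.

Fix $k$ and $y\in\cY_{k+1}$, and let $q,r,\bar r$ be the parameters of the step from $R_k$ to $R_{k+1}$. The function
\[
\bar m_x=m_x+U(\pi_x|_{\B(y,\bar r/2)})
\]
is harmonic in $\B(y,\bar r/2)$ with values in $[0,1]$. So it equals $\bar m_x(y)+O(q)$ on $\B(y,3r)$. In $\B(y,\bar r/2)$, the measure $\pi_x$ lives on $\overline\B(y,R_{k+1})$ and on the cores added at this step. The first part has potential $O(q^{d-2})$ outside $\B(y,r/2)$. By (b), the cores have total potential $O(R_k^d)$ if the own term is omitted inside each $2O_i$. Hence
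\[
m_x=\bar m_x(y)+O(q)\ \text{ on }\partial\B(y,r/2),\qquad U(\pi_x|_{Q_i})=\bar m_x(y)+O(q)\ \text{ on }Z_{i,x},
\]
for every trap $i$ in the shell of $y$. Integrate the second identity against the equilibrium measure of $Z_{i,x}$. Since $\pi_x|_{Q_i}$ lives on $Z_{i,x}$, we get
\[
\pi_x(Q_i)=(\bar m_x(y)+O(q))\capa Z_{i,x}.
\]
Let $\phi$ be a Lipschitz function. Proposition \ref{step}(c) applies to the limiting fields, by (a). It gives, for $z\in\partial\B(y,r/2)$,
\[
\int\phi(x)m_x(z)\,d\mu(x)=\sum_in_i\phi(a_i)\,\nu(Q_i)+o(1)\qquad(k\to\infty),
\]
uniformly in $y$ and $z$. The sum on the right does not depend on $\tau$.

Now let $\tau'$ be another optimizer, and put $f_x=m_x-m_x'=U\pi_x'-U\pi_x$. The function $\int\phi(x)f_x\,d\mu(x)$ tends uniformly to zero on the spheres above, and it is continuous along Brownian paths. A path that reaches $\Sigma$ from outside crosses such spheres at times increasing to $T_\Sigma$. So this function vanishes at $B_{T_\Sigma}$ almost surely on $\{T_\Sigma<\infty\}$.

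Using countably many $\phi$ and Fubini's theorem, we conclude that for $\mu$-a.e.\ $x$ and Lebesgue-a.e.\ $z$,
\[
f_x(B_{T_\Sigma})=0\qquad\P^z\text{-almost surely on }\{T_\Sigma<\infty\}.
\]
The function $f_x$ is bounded and harmonic off $F_x$. It vanishes on $Z_x$, and on $D^c$ except for a polar set. Thus $f_x(z)=\E^z[f_x(B_{T_{F_x}})]=0$ for a.e.\ $z\in D$. So $f_x=0$ almost everywhere, and $\pi_x=\pi_x'$.

\smallskip
\emph{Proof of (2).} The optimizer $\tau^*$ is randomized. Let $\varsigma$ be the exit time from a ball about $B_0$ whose fixed radius is less than the distance from $\iota(A)$ to $F$. The law of $\varsigma$ is continuous, and $\varsigma$ is independent of $x$ and of the path after $\varsigma$. For each Borel set $E$ with $\P(\varsigma\in E)=\frac12$, let $\tau_E=\tau_-$ on $\{\varsigma\in E\}$ and $\tau_E=\tau_+$ otherwise. This is a non-randomized stopping time with the same plan as $\tau^*$. Two sets that differ with positive probability give different stopping times, from every starting point.

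\smallskip
\emph{Proof of (3).} Suppose that the barrier time $\tau$ of a set $\mathcal R$ is optimal. Fix a typical $x$, and let $\mathcal R_x$ be the corresponding section of $\mathcal R$. Since $\tau>0$, the point $B_\tau$ is almost surely regular for $\mathcal R_x$. By (1), the same is true of $B_{\tau_E}$, and hence $\tau_E\ge\tau$. The two times have the same terminal law and finite means, so their means are equal. Thus $\tau_E=\tau$. The same argument gives $\tau_{E^c}=\tau$, contradicting (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $c=\pm|x-z|^\alpha$, with the sign $+$ if $\alpha>2$ and the sign $-$ if $1<\alpha<2$. Let $D_0=\B_1$. Then $u_{D_0}=\pm(|x-z|^\alpha-h(x,z))$, where $h(x,\cdot)$ is the harmonic extension of $|x-\cdot|^\alpha$ from the unit sphere. The function $h$ is smooth on $\B_1\times\B_1$, and
\[
\nabla_xh(0,z)=-\alpha z,\qquad D^2_{xx}h(0,0)=\frac{\alpha(\alpha+d-2)}d\,\mathrm{Id}.
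\]
With $z=x+w$, the equation $\nabla_xu_{D_0}=0$ reads
\[
\nabla_xh(x,x+w)=-\alpha|w|^{\alpha-2}w .
\]
At $x=w=0$ the left side vanishes, and its derivative in $x$ is $\frac{\alpha(\alpha-2)}d\mathrm{Id}$, which is invertible. The right side tends to $0$ with $w$, because $\alpha>1$. So for each small $w\ne0$ there is a solution $x_0$, and $x_0\to0$ as $w\to0$. Put $y_0=x_0+w$. At $(x_0,y_0)$,
\[
D^2_{xx}u_{D_0}=\pm\big(D^2|w|^\alpha-D^2_{xx}h\big),\qquad D^2_{xz}u_{D_0}=\mp\big(D^2|w|^\alpha+D^2_{xz}h\big).
\]
If $\alpha>2$, these matrices converge to $-\frac{\alpha(\alpha+d-2)}d\mathrm{Id}$ and $\alpha\,\mathrm{Id}$ as $w\to0$. If $1<\alpha<2$, the term $D^2|w|^\alpha\ge\alpha(\alpha-1)|w|^{\alpha-2}\mathrm{Id}$ dominates both. In either case \eqref{hyp} holds for small $w$.

The cost is translation invariant and homogeneous. Any compactly supported $\mu$ can therefore be moved into the neighbourhood given by Theorem \ref{general}, which completes the proof.
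\end{proof}

\begin{remark}
The target $\nu$ has bounded Newtonian potential, hence finite energy, but it gives positive mass to the Lebesgue null set $\Sigma$. We do not know whether barrier solutions can fail to exist when $\nu$ also has a smooth density. Nor do we treat $d=2$, where the channels of Proposition \ref{route} cannot cross.

Theorem \ref{main} makes no claim about the remaining signs and exponents. Its two ranges do end at natural thresholds. For $\alpha=2$ all stopping times in $\cT(\mu,\nu)$ have the same cost. For $\alpha=1$ the gradient $\nabla_xc$ takes values in the unit sphere, so \eqref{twist} holds off the diagonal, as observed in \cite{GKP}, and \eqref{hyp} is impossible.
\end{remark}

\end{document}
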